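\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Holomorphic majorants and Carleson measures]
{Holomorphic majorants and Carleson measures for weighted Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascante and Ortega that describes
the Carleson measures for the weighted holomorphic Besov spaces $B^p_s(w)$
of the unit ball by means of a positive kernel. Each positive potential is
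majorized pointwise by an explicit holomorphic function, whose norm is
estimated with H\"older's inequality and Fubini's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $w$ be a weight on the unit ball $\B^n$ of $\C^n$, let $1<p<\infty$ and
$s\in\R$, and put
\[
t=s+\frac1p,\qquad a=n+1-t,\qquad \delta(z)=1-|z|^2 .
\]
A holomorphic function $F$ on $\B^n$ belongs to the Besov space $B^p_s(w)$
when
\[
\|F\|_k=\bigl\|\delta^{\,k-t}(I+R)^kF\bigr\|_{L^p(w)}
\]
is finite for some nonnegative integer $k>s$. Here
$R=\sum_j z_j\,\partial/\partial z_j$, and $L^p(w)=L^p(w\,dv)$, with $v$ the
normalized volume. For the weights considered below, every $k\ge t$ defines
the whole space, with equivalent norms, and $\|F\|_{B^p_s(w)}$ stands for any
one of them (Lemma~\ref{order} and Remark~\ref{smallk}). A positive Borel
measure $\mu$ on $\B^n$ is a Carleson measure for $B^p_s(w)$ if this space
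embeds continuously in $L^p(\mu)$.

When the space is close to being a space of bounded functions, its Carleson
measures are governed by a positive kernel. For unweighted Hardy--Sobolev
spaces with $n-sp<1$ this goes back to Ahern and Cohn \cite{AC} and to Cohn
and Verbitsky \cite{CV}; the extension to $A_p$ weights is in \cite{CO1}.
Arcozzi, Rochberg and Sawyer treated Besov spaces on the disc defined by one
derivative and a regular weight \cite{ARS1}, and later gave a simple proof of
their result \cite{ARS2}. For unweighted Besov spaces on the ball with $p=2$,
see \cite{ARS3}.

Our purpose is to give a direct proof of the general result for weighted
Besov spaces on the ball, which is due to Cascante and Ortega. For $\zeta$ in
the unit sphere $\Sp^n$ and $r>0$, let
$T(\zeta,r)=\{z\in\B^n:|1-z\bar\zeta|<r\}$, where $z\bar\zeta$ is the
Hermitian product, and write $w(E)=\int_Ew\,dv$. The class $B_p$ consists of
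the weights such that
\[
w(T)\Bigl(\int_Tw^{-1/(p-1)}\,dv\Bigr)^{p-1}\le C\,v(T)^p
\]
for all tents $T=T(\zeta,r)$. We say that $w$ is doubling of order $\tau+1$ if
\begin{equation}\label{doubling}
w(T(\zeta,2^mr))\le C\,2^{m(\tau+1)}\,w(T(\zeta,r))
\qquad(\zeta\in\Sp^n,\ r>0,\ m=1,2,\dots).
\end{equation}
The doubling hypothesis of \cite{CO2} concerns a larger family of sets, and
it implies \eqref{doubling} (Remark~\ref{compare}). Finally, let
\[
Kf(z)=\int_{\B^n}\frac{f(y)\,dv(y)}{(1-z\bar y)^{a}},\qquad
K^+f(z)=\int_{\B^n}\frac{f(y)\,dv(y)}{|1-z\bar y|^{a}} .
\]

\begin{theoremA}[{\cite[Theorems D and 4.1]{CO2}}]
Let $1<p<\infty$, and let $w\in B_p$ be doubling of order $\tau+1$, where
$\tau<1+sp$. For a positive Borel measure $\mu$ on $\B^n$, the following are
equivalent:
\begin{itemize}
\item[(i)] $\|F\|_{L^p(\mu)}\le C\|F\|_{B^p_s(w)}$ for some $C$ and all
$F\in B^p_s(w)$;
\item[(ii)] $\|Kf\|_{L^p(\mu)}\le C\|f\|_{L^p(w)}$ for some $C$ and all
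$f\in L^p(w)$;
\item[(iii)] $\|K^+f\|_{L^p(\mu)}\le C\|f\|_{L^p(w)}$ for some $C$ and all
$f\in L^p(w)$.
\end{itemize}
\end{theoremA}

The difficulty is to pass from (i) to (iii). The proof in \cite{CO2}, the only
one we know of in this generality, regularizes $w$, lifts it to an $A_p$
weight on the sphere of $\C^{n+1}$, and establishes restriction and extension
theorems for weighted Triebel--Lizorkin spaces. It then invokes the main
theorem of \cite{CO1}, which rests on weighted versions of the nonlinear
holomorphic potentials of \cite{CV}. We replace all of this by one statement,
in which $\mu$ does not appear.

\begin{theoremB}
Let $p$, $s$ and $w$ be as in Theorem A. There is a constant $C$ such that
for each $f\in L^p(w)$ one can find $F\in B^p_s(w)$ with
\[
K^+|f|\le C\re F\quad\text{on }\B^n,
\qquad \|F\|_{B^p_s(w)}\le C\|f\|_{L^p(w)} .
\]
\end{theoremB}

The function $F$ is given by formula \eqref{majorant}, and two of its
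ingredients are borrowed. The first is the familiar fact that
$(1-z\bar y)^{-b}$ has real part comparable to its modulus when $0<b<1$. The
second is the idea of taking a fractional power of an integral of this kernel
at each scale and then adding the scales. Cohn and Verbitsky \cite{CV} do
this with the power $1/(p-1)$ when $p\ge2$, and use a different potential for
$p<2$; see also \cite{CO1,CFO}. Our contribution is to use the power $1/p$,
together with a measure built directly from $f$. The estimate of the $p$-th
power of the norm is then linear in the measure, and one formula serves for
all $p$. No capacities, Wolff inequality, duality or trees are needed. Apart
from textbook facts, we quote only B\'ekoll\'e's theorem on the Bergman
kernel, which is also used in \cite{CO2}.

Section~\ref{sec:weights} contains the one estimate on weights that we have
to prove. Section~\ref{sec:besov} gives the standard representation of Besov
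functions that lies behind the implication from (ii) to (i). Theorems B and A
are proved in Section~\ref{sec:carleson}.

As for notation, $X\preceq Y$ and $Y\succeq X$ mean that $X\le CY$, where $C$
depends only on $n$, $p$, $s$, $\tau$, $w$ and the auxiliary exponents that
have been fixed. We write $X\simeq Y$ if $X\preceq Y\preceq X$. Complex
powers are always principal values.

\section{Weights in $\B^n$}\label{sec:weights}

For $z,y,u$ in the closed ball and $0\le\lambda\le1$ we have
\begin{gather}
\tfrac12\delta(z)\le1-|z|\le|1-z\bar y|,\label{e1}\\
|1-z\bar y|\le2|1-z\bar u|+2|1-u\bar y|,\label{e2}\\
|1-\lambda z\bar y|\le(1-\lambda)+|1-z\bar y|\le3|1-\lambda z\bar y|.
\label{e3}
\end{gather}
Moreover, for $0<r\le2$ the set $\{\eta\in\Sp^n:|1-\eta\bar\zeta|<r\}$ has
surface measure $\simeq r^n$, and $v(T(\zeta,r))\simeq r^{n+1}$. See
\cite[Section 5.1]{Ru} for \eqref{e2} and for the surface measure; the rest
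is immediate.

If $w\in B_p$, then $w$ and $w^{-1/(p-1)}$ are integrable. Thus $L^p(w)$
contains the constants and, by H\"older's inequality, embeds continuously in
$L^1(dv)$.

\begin{theorem}[B\'ekoll\'e \cite{Be}]\label{bekolle}
If $1<p<\infty$ and $w\in B_p$, then the operator
\[
P^+f(z)=\int_{\B^n}\frac{f(y)\,dv(y)}{|1-z\bar y|^{n+1}}
\]
is bounded on $L^p(w)$.
\end{theorem}

The doubling condition will be used only through the next lemma. For
$\zeta\in\Sp^n$ and $0<r\le1$, let
\[
D(\zeta,r)=\{y\in T(\zeta,2r):\ r/2<1-|y|\le r\}.
\]

\begin{lemma}\label{weight}
Let $w\in B_p$ satisfy \eqref{doubling}, let $\beta>\tau+1$, and put
\[
\Psi(y)=\int_{\B^n}\frac{w(z)\,dv(z)}{|1-z\bar y|^{\beta}},\qquad y\in\B^n.
\]
Then $\Psi\succeq1$, and for all $\zeta\in\Sp^n$ and $0<r\le1$,
\[
\int_{D(\zeta,r)}\frac{w}{\Psi}\,dv\succeq r^{\beta}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weight}]
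Condition \eqref{doubling} forces $\tau+1\ge0$. Hence $\beta>0$ and
$\Psi\ge2^{-\beta}w(\B^n)$.

Write $D=D(\zeta,r)$ and $T=T(\zeta,2r)$. By \eqref{e3}, $D$ contains the
points $\lambda\eta$ with $r/2<1-\lambda\le r$, $\eta\in\Sp^n$ and
$|1-\eta\bar\zeta|<r$, so that $v(D)\simeq v(T)$. By H\"older's inequality
and the $B_p$ condition,
\[
v(D)^p\le w(D)\Bigl(\int_Tw^{-1/(p-1)}\,dv\Bigr)^{p-1}
\preceq\frac{w(D)}{w(T)}\,v(T)^p .
\]
Thus $w(T)\preceq w(D)$. If $y\in D$ and $z\in\B^n$, then \eqref{e1} and
\eqref{e2} give $r+|1-z\bar\zeta|\le12|1-z\bar y|$. Therefore, by
\eqref{doubling},
\[
\Psi(y)\preceq\sum_{m\ge1}\frac{w(T(\zeta,2^mr))}{(2^mr)^{\beta}}
\preceq\frac{w(T)}{r^{\beta}}\preceq\frac{w(D)}{r^{\beta}}
\qquad(y\in D),
\]
and the lemma follows.
\end{proof}

\begin{remark}\label{compare}
The doubling condition of \cite{CO2} is stated for the sets
\[
U(z,r)=\bigl\{y\in\overline{\B}^n:
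|1-z\bar y|-\sqrt{\delta(z)\delta(y)}<r\bigr\},\qquad z\in\B^n .
\]
It gives in particular $w(U(z,2^mr))\le C2^{m(\tau+1)}w(U(z,r))$ whenever
$U(z,2^mr)$ meets $\Sp^n$. As $z\to\zeta\in\Sp^n$, the function of $y$ that
defines $U(z,r)$ tends uniformly to $|1-\zeta\bar y|$. So for $z$ close to
$\zeta$ we have $T(\zeta,2^mr)\cup\{\zeta\}\subset U(z,2^{m+1}r)$ and
$U(z,r/2)\cap\B^n\subset T(\zeta,r)$, which yields \eqref{doubling}.
\end{remark}

\section{Weighted holomorphic Besov spaces}\label{sec:besov}

In this section $w$ is any $B_p$ weight. The arguments are standard (compare
\cite[Section 3]{CO2} and \cite[Section 3]{CFO}), and we include them to keep
the proof complete. They use two formulas. If $g$ is holomorphic, $N>-1$ and
$\delta^Ng\in L^1(dv)$, then \cite[Theorem 2.2]{Zhu}
\begin{equation}\label{repro}
g(z)=c_N\int_{\B^n}\frac{\delta(y)^Ng(y)}{(1-z\bar y)^{n+1+N}}\,dv(y),
\end{equation}
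where $1/c_N=\int\delta^Ndv$. Also, for every holomorphic $g$ and every
integer $m\ge1$, the homogeneous expansion gives
\begin{equation}\label{inverse}
(I+R)^{-m}g(z)=\frac1{(m-1)!}\int_0^1
\Bigl(\log\frac1\lambda\Bigr)^{m-1}g(\lambda z)\,d\lambda .
\end{equation}

\begin{lemma}\label{order}
Let $F$ be holomorphic and let $k>s$ be a nonnegative integer. Then
$\|F\|_{k+1}\preceq\|F\|_k$. If $k\ge t$, then also
$\|F\|_k\preceq\|F\|_{k+1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{order}]
Let $N=k-t>-1$, $g=(I+R)^kF$ and $g_1=(I+R)g$. If $\|F\|_k<\infty$, we apply
$I+R$ to \eqref{repro} and use \eqref{e1} to get
$\delta^{N+1}|g_1|\preceq P^+(\delta^N|g|)$.

If $\|F\|_{k+1}<\infty$, we represent $g_1$ by \eqref{repro} with exponent
$N+1$ and insert the result in $g(z)=\int_0^1g_1(\lambda z)\,d\lambda$. By
\eqref{e3},
\[
\int_0^1\frac{d\lambda}{|1-\lambda z\bar y|^{n+2+N}}
\preceq\frac1{|1-z\bar y|^{n+1+N}} .
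\]
For $N\ge0$, this and \eqref{e1} give
$\delta^N|g|\preceq P^+(\delta^{N+1}|g_1|)$. Both assertions now follow from
Theorem~\ref{bekolle}.
\end{proof}

\begin{remark}\label{smallk}
There may be one integer $k$ with $s<k<t$. By the lemma, it adds no function
to the space. It is admitted in \cite[Theorem 3.1]{CO2}, but it does not give
an equivalent norm for every $B_p$ weight: if $p=2$, $s=3/4$ and
$w=\delta^{-1/2}$, then $\|F\|_1^2=\int|(I+R)F|^2\delta^{-1}dv$ is infinite
unless $F=0$. This is why the norm is taken with $k\ge t$.
\end{remark}

\begin{proposition}\label{represent}
Let $F\in B^p_s(w)$. If $a>0$, then $F=Kf$ for some $f$ with
$\|f\|_{L^p(w)}\preceq\|F\|_{B^p_s(w)}$. If $a\le0$, then
$\sup|F|\preceq\|F\|_{B^p_s(w)}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{represent}]
Fix an integer $k\ge\max(t,1)$, and let $N=k-t$, $g=(I+R)^kF$ and
$\varphi=\delta^N|g|$. Then $\|\varphi\|_{L^p(w)}=\|F\|_k$ and $n+1+N=a+k$.
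By \eqref{repro} and \eqref{e3},
\begin{equation}\label{dilate}
|g(\lambda z)|\preceq\int_{\B^n}
\frac{\varphi(y)\,dv(y)}{(1-\lambda+|1-z\bar y|)^{a+k}},
\qquad0\le\lambda\le1 .
\end{equation}

Suppose that $a>0$, and define
\[
Q=\prod_{j=0}^{k-1}\Bigl(I+\frac{R}{a+j}\Bigr),\qquad f=c_N\,\delta^NQF .
\]
The function $QF$ is a linear combination of the functions $(I+R)^{-m}g$,
$0\le m\le k$. So \eqref{inverse}, \eqref{dilate} and \eqref{e1} give
\[
|f(z)|\preceq\delta(z)^N\sup_{0\le\lambda\le1}|g(\lambda z)|
\preceq P^+\varphi(z),
\]
and $\|f\|_{L^p(w)}\preceq\|F\|_k$ by Theorem~\ref{bekolle}. Since
$Q(1-z\bar y)^{-a}=(1-z\bar y)^{-a-k}$, formula \eqref{repro} applied to $QF$
says that $QKf=QF$. But $Q$ multiplies each homogeneous polynomial by a
positive number, so $Kf=F$.

Suppose that $a\le0$. The kernel in \eqref{dilate} is then
$\preceq(1-\lambda+\delta(y))^{-k}$, and \eqref{inverse} with $m=k$ gives
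$|F(z)|\preceq\int\varphi\log(2/\delta)\,dv$. As
$\log(2/\delta)\simeq P^+1$ by \cite[Proposition 1.4.10]{Ru}, we conclude
that
\[
|F(z)|\preceq\int_{\B^n}\varphi\,P^+1\,dv=\int_{\B^n}P^+\varphi\,dv
\preceq\|P^+\varphi\|_{L^p(w)}\preceq\|F\|_k .\qedhere
\]
\end{proof}

\section{Carleson measures for weighted holomorphic Besov spaces}
\label{sec:carleson}

The following lemma explains the choice of the power $1/p$: both of its
bounds are linear in the measure.

\begin{lemma}\label{root}
Let $0<b<1$, let $k\ge1$ be an integer, and let $\nu$ be a finite positive
measure on $\B^n$. Then
\[
H(z)=\Bigl(\int_{\B^n}\frac{d\nu(y)}{(1-z\bar y)^b}\Bigr)^{1/p}
\]
is holomorphic on $\B^n$, $\re H\ge0$, and, with constants independent of
$\nu$,
\[
(\re H(z))^p\succeq\int_{\B^n}\frac{d\nu(y)}{|1-z\bar y|^{b}},\qquad
|(I+R)^kH(z)|^p\preceq\int_{\B^n}\frac{d\nu(y)}{|1-z\bar y|^{b+kp}} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{root}]
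We may assume that $\nu\ne0$. Let
\[
G(z)=\int_{\B^n}\frac{d\nu(y)}{(1-z\bar y)^b},\qquad
M_q(z)=\int_{\B^n}\frac{d\nu(y)}{|1-z\bar y|^{b+q}} .
\]
Since $\re(1-z\bar y)>0$, the kernel $(1-z\bar y)^{-b}$ takes its values in
the convex sector $|\arg\xi|\le b\pi/2$. Hence so does $G$, and
$\cos(b\pi/2)M_0\le\re G\le|G|\le M_0$. It follows that $H=G^{1/p}$ is
holomorphic and that $\re H\simeq|H|\simeq M_0^{1/p}$.

Put $A=(M_{kp}/M_0)^{1/(kp)}$. Then $A\ge1/2$, because $|1-z\bar y|\le2$. For
$1\le m\le k$, differentiation under the integral and H\"older's inequality
give
\[
|R^mG|\preceq M_m\le M_0A^m\simeq|G|\,A^m .
\]
By the chain rule, $(I+R)^kH$ is a linear combination of $H$ and of the
products
\[
H\,\frac{R^{m_1}G}{G}\cdots\frac{R^{m_l}G}{G},\qquad
m_i\ge1,\quad m_1+\dots+m_l\le k .
\]
Each of these functions has modulus $\preceq M_0^{1/p}A^k=M_{kp}^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
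The hypothesis $\tau<1+sp$ means that $\tau+1<1+tp$. We can therefore fix
$0<b<1$ and $\varepsilon>0$ such that
\[
\beta:=b+tp-\varepsilon>\tau+1,
\]
and then an integer $k\ge1$ with $(k-t)p\ge\varepsilon$. Let $\Psi$ be as in
Lemma~\ref{weight}. Given $f\in L^p(w)$, set
\[
h=P^+|f|,\qquad d\nu=\frac{h^p\,w}{\Psi}\,dv .
\]
The measure $\nu$ is finite, by Theorem~\ref{bekolle} and because
$\Psi\succeq1$. For $j\ge0$ let $r_j=2^{-j}$ and
$L_j=\{y:r_j/2<1-|y|\le r_j\}$. These layers partition $\B^n$. We define
\begin{equation}\label{majorant}
F=\sum_{j\ge0}F_j,\qquad
F_j(z)=\Bigl(r_j^{\varepsilon}\int_{L_j}
\frac{d\nu(y)}{(1-z\bar y)^b}\Bigr)^{1/p}.
\end{equation}
Since $|F_j(z)|^p\le r_j^\varepsilon\,\nu(\B^n)(1-|z|)^{-b}$, the series
converges uniformly on compact sets, and $F$ is holomorphic.

\smallskip
\emph{The pointwise estimate.}
Fix $z\in\B^n$ and write $z=|z|\zeta$ with $\zeta\in\Sp^n$. The sets
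\[
E_j=\{u\in\B^n:\ r_j<|1-z\bar u|\le2r_j\},\qquad j\ge0,
\]
also partition $\B^n$. Suppose that $E_j\ne\emptyset$, so that
$1-|z|\le2r_j$ by \eqref{e1}. For $y\in D(\zeta,r_j)$ and $u\in E_j$,
\eqref{e3} gives $|1-z\bar y|\le4r_j$, and then \eqref{e2} gives
$|1-y\bar u|\le12r_j$. In particular,
\[
h(y)\succeq r_j^{-n-1}\int_{E_j}|f|\,dv\qquad(y\in D(\zeta,r_j)).
\]
As $D(\zeta,r_j)\subset L_j$, Lemmas~\ref{root} and~\ref{weight} yield
\[
(\re F_j(z))^p\succeq r_j^{\varepsilon-b}\,\nu(D(\zeta,r_j))
\succeq r_j^{\varepsilon-b+\beta}
\Bigl(r_j^{-n-1}\int_{E_j}|f|\,dv\Bigr)^p .
\]
Since $\varepsilon-b+\beta=tp$, this says that
\[
\re F_j(z)\succeq r_j^{-a}\int_{E_j}|f|\,dv
\simeq\int_{E_j}\frac{|f(u)|\,dv(u)}{|1-z\bar u|^a}.
\]
The same holds when $E_j$ is empty, because $\re F_j\ge0$. Summing over $j$,
we obtain $\re F(z)\succeq K^+|f|(z)$.

\smallskip
\emph{The norm estimate.}
Let $\theta_j(z)=\max\{\delta(z)/r_j,\ r_j/\delta(z)\}$. Summing two
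geometric series, we see that
$\sum_j\theta_j(z)^{-\varepsilon/(p-1)}\preceq1$. By H\"older's inequality
and Lemma~\ref{root},
\[
|(I+R)^kF(z)|^p\preceq\sum_{j\ge0}\theta_j(z)^\varepsilon|(I+R)^kF_j(z)|^p
\preceq\sum_{j\ge0}\int_{L_j}
\frac{(r_j\theta_j(z))^\varepsilon\,d\nu(y)}{|1-z\bar y|^{b+kp}} .
\]
For $y\in L_j$, both $\delta(z)$ and $r_j$ are at most $2|1-z\bar y|$, by
\eqref{e1}. Hence
\begin{align*}
\delta(z)^{(k-t)p}(r_j\theta_j(z))^\varepsilon
&=\delta(z)^{(k-t)p-\varepsilon}\max\{\delta(z),r_j\}^{2\varepsilon}\\
&\preceq|1-z\bar y|^{(k-t)p+\varepsilon}=|1-z\bar y|^{b+kp-\beta},
\end{align*}
and consequently
\[
\delta(z)^{(k-t)p}\,|(I+R)^kF(z)|^p
\preceq\int_{\B^n}\frac{d\nu(y)}{|1-z\bar y|^{\beta}} .
\]
We integrate against $w(z)\,dv(z)$. Fubini's theorem, the definitions of
$\Psi$ and $\nu$, and Theorem~\ref{bekolle} give
\[
\|F\|_k^p\preceq\int_{\B^n}\Psi\,d\nu=\int_{\B^n}h^p\,w\,dv
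\preceq\|f\|_{L^p(w)}^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (i). If $f\in L^p(w)$ and $F$ is given by Theorem~B, then
\[
\|K^+f\|_{L^p(\mu)}\preceq\|F\|_{L^p(\mu)}\le C\|F\|_{B^p_s(w)}
\preceq C\|f\|_{L^p(w)},
\]
which is (iii). Next, (iii) implies (ii) because $|Kf|\le K^+|f|$.

Finally, assume (ii). If $a>0$, then (i) follows from the first assertion of
Proposition~\ref{represent}. If $a\le0$, note that $K1=1$ by the mean value
property, so that (ii) forces $\mu$ to be finite. Then (i) follows from the
second assertion of that proposition.
\end{proof}

\begin{remark}
The exponent of $L^p(\mu)$ played no role in the last proof. Theorem~A
therefore remains true if $L^p(\mu)$ is replaced in (i), (ii) and (iii) by
$L^q(\mu)$, for any $0<q<\infty$.
\end{remark}

\begin{thebibliography}{ARS3}

\bibitem[AC]{AC} P. Ahern and W. Cohn,
\emph{Exceptional sets for Hardy Sobolev functions, $p>1$},
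Indiana Univ. Math. J. \textbf{38} (1989), 417--453.

\bibitem[ARS1]{ARS1} N. Arcozzi, R. Rochberg and E. Sawyer,
\emph{Carleson measures for analytic Besov spaces},
Rev. Mat. Iberoamericana \textbf{18} (2002), 443--510.

\bibitem[ARS2]{ARS2} N. Arcozzi, R. Rochberg and E. Sawyer,
\emph{The characterization of the Carleson measures for analytic Besov
spaces: a simple proof}, arXiv:0706.1936.

\bibitem[ARS3]{ARS3} N. Arcozzi, R. Rochberg and E. Sawyer,
\emph{Carleson measures for the Drury--Arveson Hardy space and other
Besov--Sobolev spaces on complex balls},
Adv. Math. \textbf{218} (2008), 1107--1180.

\bibitem[Be]{Be} D. B\'ekoll\'e,
\emph{In\'egalit\'e \`a poids pour le projecteur de Bergman dans la boule
unit\'e de $\C^n$}, Studia Math. \textbf{71} (1982), 305--323.

\bibitem[CFO]{CFO} C. Cascante, J. F\`abrega and J. M. Ortega,
\emph{On multipliers for Hardy--Sobolev spaces and holomorphic potentials},
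arXiv:1305.7350.

\bibitem[CO1]{CO1} C. Cascante and J. M. Ortega,
\emph{Carleson measures for weighted Hardy--Sobolev spaces},
Nagoya Math. J. \textbf{186} (2007), 29--68.

\bibitem[CO2]{CO2} C. Cascante and J. M. Ortega,
\emph{Carleson measures for weighted holomorphic Besov spaces in $\C^n$},
arXiv:math/0702823.

\bibitem[CV]{CV} W. S. Cohn and I. E. Verbitsky,
\emph{Nonlinear potential theory on the ball, with applications to
exceptional and boundary interpolation sets},
Michigan Math. J. \textbf{42} (1995), 79--97.

\bibitem[Ru]{Ru} W. Rudin,
\emph{Function Theory in the Unit Ball of $\C^n$}, Springer, New York, 1980.

\bibitem[Zh]{Zhu} K. Zhu,
\emph{Spaces of Holomorphic Functions in the Unit Ball},
Graduate Texts in Mathematics 226, Springer, New York, 2005.

\end{thebibliography}

\end{document}
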